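\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\D{\mathrm{D}}
\def\R{\mathrm{R}}
\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\M{\mathscr{M}}
\def\I{\mathscr{I}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Obstructions to Integrability]%
{A Short Proof of the Motonaga--Yagasaki Obstructions to Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Motonaga and Yagasaki showed that Melnikov-type integrals along resonant periodic orbits
obstruct the existence of first integrals and commutative vector fields,
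analytic in the state and in the small parameter,
for perturbations of systems that are integrable in the sense of Bogoyavlenskij.
We give a short, self-contained proof of their two main theorems.
It includes the delicate case of first integrals
that become functionally dependent when the parameter vanishes,
and it needs no Ziglin-type lemma for this.
We interpolate the iterates of the period map of a resonant torus
and differentiate with respect to the number of iterations.
The result is a formal vector field that annihilates all first integrals,
and a count of dimensions finishes the argument.
Two examples explain how the statements must be read.
\end{abstract}

\maketitle

\section{Introduction}

The oldest method for showing that a perturbation destroys first integrals
is due to Poincar\'e \cite{P92}.
One expands the integrals in powers of a small parameter $\epsilon$
and finds that their leading terms must be dependent on many resonant tori.
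Kozlov \cite[Chapter~IV]{K96} developed the method
for analytic, not necessarily Hamiltonian, systems
\begin{equation}\label{eqn:aa}
\dot I=\epsilon h(I,\theta;\epsilon),\quad
\dot\theta=\omega(I)+\epsilon g(I,\theta;\epsilon),\quad
(I,\theta)\in U\times\Tset^q,
\end{equation}
where $U\subset\Rset^\ell$ is open and connected and $\Tset^q=\Rset^q/2\pi\Zset^q$.
In his results the resonant actions need only form a \emph{key set} for $C^\omega(U)$,
that is, a subset of $U$ on which no nonzero analytic function on $U$ vanishes identically.
Throughout, analytic means real-analytic.

Systems of the form \eqref{eqn:aa} arise from analytic families
\begin{equation}\label{eqn:sys}
\dot x=X_\epsilon(x),\quad X_\epsilon=X^0+\epsilon X^1+O(\epsilon^2),
\end{equation}
on an $n$-dimensional analytic manifold $\M$
when $X^0$ is integrable in the following sense \cite{B98}.

\begin{dfn}[Bogoyavlenskij]\label{dfn:B}
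A vector field $X$ on $\M$ is \emph{$(q,n-q)$-integrable}
if it belongs to a collection $Y_1=X,Y_2,\ldots,Y_q$ of pairwise commuting vector fields
with common first integrals $F_1,\ldots,F_{n-q}$,
where $Y_1\wedge\cdots\wedge Y_q$ and $dF_1\wedge\cdots\wedge dF_{n-q}$
are nonzero almost everywhere.
It is \emph{analytically} so if all the $Y_j$ and $F_k$ are analytic.
\end{dfn}

Motonaga and Yagasaki \cite{MY} proved two theorems on \eqref{eqn:sys}
in terms of integrals of the perturbation along unperturbed periodic orbits.
If these integrals are not identically zero on a key set of tori,
then $n-q$ first integrals cannot survive.
If they are not constant, and a twist condition holds, then the system is nonintegrable.
A criterion in the complex domain was obtained by Yagasaki \cite{Y22}
through differential Galois theory.
More recently, Gidea and Motonaga \cite{GM} removed the need for periodic orbits
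and bounded the numbers of surviving first integrals and commutative vector fields.

The main difficulty in \cite{MY} is that the first integrals
are only assumed to be independent for $\epsilon\neq0$.
The wedge product of their differentials may then vanish at $\epsilon=0$ to any order,
and their leading terms say too little for Poincar\'e's argument.
This is handled in \cite[Proposition~3.3 and Appendix~A]{MY}
by a version of Ziglin's lemma \cite{Z82}.
Local analytic relations among the leading terms are produced by the constant rank theorem,
and the integrals are modified in a double induction until they become independent at $\epsilon=0$.
The remainder of that proof uses two persistence theorems from \cite{MY21}
and two lemmas from \cite{K96}.

In this paper we prove both theorems of \cite{MY} without any of these tools.
The given first integrals are never modified.
At a point of a resonant torus,
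the Taylor coefficients of the $m$th iterate of the period map are polynomials in $m$.
Differentiation with respect to $m$ gives a formal vector field $V$
that annihilates every first integral.
This is a \emph{linear} condition on the differentials of the integrals.
It therefore passes to the leading term of their wedge product,
whatever the order of that term,
and it forces the kernel of that term to be too large.
The statement on vector fields comes from the same formula for the period map.
We also never shrink the action domain.
This is useful because the construction in \cite[Appendix~A]{MY}
takes place over a small open subset of $U$, which a key set need not meet.

The field $V$ is not new.
It is the formal logarithm of a unipotent map \cite[Section~3]{IY08},
and Gelfreich and Vieiro \cite{GV18,GV24} have used its construction
by Newton interpolation of iterates as a method of averaging.
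The combination $X_\epsilon-V/T$ that appears below, with $T$ the period,
is an analogue of Kruskal's roto-rate \cite{Kr62}.
Its annihilation of first integrals is in the spirit of Zung's conservation law
for associated torus actions \cite{Z18}.
Treating $\epsilon$ as a state variable is also done in \cite{Y22},
and the order of vanishing of the wedge product is the induction index in \cite[Appendix~A]{MY}.
Our contribution is to use $V$ in place of Ziglin's lemma.
Our comparison of proofs, and all numbering, refer to the arXiv text of \cite{MY};
with \cite{GM} we have compared statements only.

Section~\ref{sec:main} contains the assumptions and the two theorems,
and Section~\ref{sec:pf} contains their proofs.
In Section~\ref{sec:aa} we note that the argument also counts the first integrals of \eqref{eqn:aa}.
Section~\ref{sec:ex} gives two examples.
The last two sections are not needed for the proofs.

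\section{Main Results}\label{sec:main}

We keep the hypotheses of \cite{MY} and their labels.
The first two concern the unperturbed vector field.
\begin{enumerate}
\item[\bf(A1)]
$X^0$ is analytically $(q,\ell)$-integrable, with $q\ge1$ and $\ell=n-q\ge1$.
We write $Y_1,\ldots,Y_q$ and $F=(F_1,\ldots,F_\ell)$ for the objects in Definition~\ref{dfn:B}.
\item[\bf(A2)]
For some regular value $c$ of $F$, the level set $F^{-1}(c)$ has a compact connected component,
and $Y_1,\ldots,Y_q$ are linearly independent at each of its points.
\end{enumerate}
After restricting $F$, we may take this component to be all of $F^{-1}(c)$.
The remaining hypotheses are formulated in the coordinates
given by the following standard result \cite{B98,Z18}.

\begin{prop}[Action-angle coordinates]\label{prop:aa}
Under (A1) and (A2) there are a connected open set $U\subset\Rset^\ell$
and an analytic diffeomorphism $\varphi$ from $U\times\Tset^q$
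onto a neighborhood $\mathcal U$ of $F^{-1}(c)$ with the following properties:
$F^{-1}(c)=\varphi(\{I_0\}\times\Tset^q)$ for some $I_0\in U$;
$F\circ\varphi(I,\theta)=\tilde F(I)$ is independent of $\theta$;
and $X^0$ takes the form $\dot I=0$, $\dot\theta=\omega(I)$.
\end{prop}

\begin{enumerate}
\item[\bf(K2)]
No $r\in\Zset^q\setminus\{0\}$ satisfies $r\cdot\omega(I)\equiv0$ on $U$.
\item[\bf(A3)]
There is a key set $D_\R$ for $C^\omega(U)$ such that, for each $I\in D_\R$,
the vector $\omega(I)$ is a positive multiple of a nonzero integer vector.
\item[\bf(A4)]
$\rank\D\omega(I)=\ell$ at some point $I\in U$.
\end{enumerate}

For $I\in D_\R$ let $T^I$ be the least positive number with $T^I\omega(I)\in2\pi\Zset^q$.
The unperturbed orbits $\gamma^I_\tau(t)=\varphi(I,\omega(I)t+\tau)$, $\tau\in\Tset^q$,
have period $T^I$, and we set
\[
\I_F^I(\tau)=\int_0^{T^I}dF(X^1)_{\gamma_\tau^I(t)}\,dt\in\Rset^\ell.
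\]
A family of functions or vector fields is called \emph{analytic in $(x,\epsilon)$}
if it is analytic on a connected open neighborhood of $\mathcal U\times\{0\}$.
The operators $d$ and $\D$ never act on $\epsilon$.
The following are Theorems~2.2 and 2.4 of \cite{MY}.

\begin{thm}\label{thm:fi}
Assume (A1)--(A3) and (K2), and let $D\subset D_\R$ be a key set for $C^\omega(U)$
such that $\I_F^I\not\equiv0$ for every $I\in D$.
Then any $\ell=n-q$ first integrals $G_1^\epsilon,\ldots,G_\ell^\epsilon$ of \eqref{eqn:sys}
that are analytic in $(x,\epsilon)$ satisfy
\[
dG_1^\epsilon\wedge\cdots\wedge dG_\ell^\epsilon\equiv0.
\]
In particular, they are not functionally independent for $\epsilon\neq0$.
\end{thm}

For a Hamiltonian family with $\ell=q$ degrees of freedom,
this excludes Liouville integrability by integrals analytic in $(x,\epsilon)$,
which is \cite[Corollary~2.3]{MY}.

\begin{thm}\label{thm:int}
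Assume (A1)--(A4) and (K2), and let $D\subset D_\R$ be a key set for $C^\omega(U)$
such that $\I_F^I$ is nonconstant for every $I\in D$.
Then, among families analytic in $(x,\epsilon)$, the system \eqref{eqn:sys} has
\begin{enumerate}
\item[(i)]
at most $n-q-1$ first integrals that are functionally independent for $\epsilon\ne0$;
\item[(ii)]
at most $q-1$ vector fields that commute with $X_\epsilon$
and are linearly independent almost everywhere at $\epsilon=0$.
\end{enumerate}
Consequently, there is no $q'$ for which \eqref{eqn:sys} is $(q',n-q')$-integrable
by means of such first integrals and vector fields.
\end{thm}

\begin{rmk}\label{rmk:read}\
\begin{enumerate}
\item[(i)]
The neighborhood of $F^{-1}(c)$ in both theorems is $\mathcal U$,
as in the proofs in \cite{MY} and the restatement in \cite{Y22}.
The theorems apply equally to any connected open $U'\subset U$
for which $D\cap U'$ is a key set, hence to all such $U'$ when $D$ is dense.
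They fail for arbitrary smaller neighborhoods; see Section~\ref{sec:ex1}.
\item[(ii)]
As in \cite[Remark~2.5 and Section~3.2]{MY},
the first integrals may become dependent at $\epsilon=0$, while the vector fields may not.
Theorem~\ref{thm:int}(ii) fails without this restriction; see Section~\ref{sec:ex2}.
\end{enumerate}
\end{rmk}

\section{Proofs of the Main Theorems}\label{sec:pf}

We work in the coordinates of Proposition~\ref{prop:aa},
in which \eqref{eqn:sys} has the form \eqref{eqn:aa},
and write tangent vectors as pairs in $\Rset^\ell\times\Rset^q$.
For $I\in D_\R$ put
\[
M^I(\tau)=\int_0^{T^I}h(I,\omega(I)t+\tau;0)\,dt.
\]
Since $\I_F^I=\D\tilde F(I)M^I$,
the function $M^I$ is nonzero (resp.\ nonconstant) whenever $\I_F^I$ is.

Let $\phi_\epsilon^t$ be the local flow of \eqref{eqn:aa},
and let $I_*\in D_\R$ and $T=T^{I_*}$.
For each integer $m\ge0$, the map $\phi_\epsilon^{mT}$ is defined and analytic
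for $(I,\epsilon)$ near $(I_*,0)$.
Integrating \eqref{eqn:aa} and using $T\omega(I_*)\in2\pi\Zset^q$, we obtain
\begin{equation}\label{eqn:per}
\begin{gathered}
\phi_\epsilon^{mT}(I,\theta)
=\bigl(I+\epsilon a_m,\ \theta+mT(\omega(I)-\omega(I_*))+\epsilon b_m\bigr),\\
a_m(I_*,\theta,0)=mM^{I_*}(\theta),
\end{gathered}
\end{equation}
where $a_m$ and $b_m$ are analytic in $(I,\theta,\epsilon)$.

Both proofs end with the following observation, for a key set $D$.
\begin{enumerate}
\item[$(*)$]
If an analytic function on $U\times\Tset^q$ vanishes on a nonempty open subset
of $\{I\}\times\Tset^q$ for each $I\in D$, then it is identically zero.
\end{enumerate}
Indeed, it vanishes on $D\times\Tset^q$ by analyticity in $\theta$,
and we apply the key set property for each fixed $\theta$.

\subsection{Proof of Theorem~\ref{thm:fi}}

We first construct the vector field $V$.

\begin{lem}\label{lem:V}
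Let $I_*\in D_\R$, $T=T^{I_*}$ and $\tau\in\Tset^q$.
There are formal power series $a,b$ in $z=(I-I_*,\theta-\tau,\epsilon)$,
with $a(0)=M^{I_*}(\tau)$, such that
\begin{equation}\label{eqn:V}
V=\bigl(\epsilon a,\ T(\omega(I)-\omega(I_*))+\epsilon b\bigr)
\end{equation}
satisfies $dG^\epsilon(V)=0$, as a formal power series,
for every first integral $G^\epsilon$ analytic in $(x,\epsilon)$.
\end{lem}

\begin{proof}
The map $\Phi(x,\epsilon)=(\phi^T_\epsilon(x),\epsilon)$ fixes $z=0$.
Give weight $1$ to the components of $\theta-\tau$,
weight $2$ to those of $I-I_*$, and weight $3$ to $\epsilon$.
By \eqref{eqn:per}, $\Phi$ changes each variable, and hence each monomial,
only by terms of strictly higher weight.
So the operator $\Delta f=f\circ\Phi-f$ on $\Rset[[z]]$ raises the lowest weight by at least one.
Therefore only finitely many terms of
\[
\Phi^s=\sum_{j\ge0}\binom{s}{j}\Delta^jz
\]
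contribute to any given monomial,
and $\Phi^s$ is a formal map without constant term whose coefficients are polynomials in $s$.
For an integer $s=m\ge0$ it equals $(1+\Delta)^mz$,
the Taylor series of the $m$th iterate of $\Phi$.

At these integers, $\Phi^s$ preserves $\epsilon$, has the form \eqref{eqn:per},
and satisfies $G\circ\Phi^s=G$, where $G(x,\epsilon)=G^\epsilon(x)$.
Coefficient by coefficient, these are polynomial identities in $s$, so they hold for all $s$.
Differentiating them at $s=0$, where $\Phi^0$ is the identity,
gives the lemma with $V=\partial_s\Phi^s|_{s=0}$.
\end{proof}

The \emph{kernel} of a form $\Omega$ at a point
is the space of vectors $v$ whose contraction $\iota_v\Omega$ is zero there.
Given first integrals $G_1^\epsilon,\ldots,G_k^\epsilon$, analytic in $(x,\epsilon)$,
whose differentials have a wedge product that is not identically zero,
we factor out the largest possible power of $\epsilon$:
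\begin{equation}\label{eqn:Om}
dG_1^\epsilon\wedge\cdots\wedge dG_k^\epsilon=\epsilon^p\,\Omega^\epsilon,
\qquad\Omega^0\not\equiv0\ \text{ on }U\times\Tset^q.
\end{equation}

\begin{lem}\label{lem:ker}
Assume (A3) and (K2).
The kernel of $\Omega^0$ contains $\{0\}\times\Rset^q$ at every point.
At $(I_*,\tau)\in D_\R\times\Tset^q$ it also contains $(M^{I_*}(\tau),0)$.
\end{lem}

\begin{proof}
Take $V$ from Lemma~\ref{lem:V}.
Both $X_\epsilon$ and $V$ annihilate each $dG_j^\epsilon$.
Contracting them with \eqref{eqn:Om} and cancelling $\epsilon^p$, we get
\[
\iota_{X_\epsilon}\Omega^\epsilon=0,\qquad\iota_V\Omega^\epsilon=0.
\]

First set $\epsilon=0$.
By \eqref{eqn:V}, $X_\epsilon-V/T$ becomes the constant vector field $(0,\omega(I_*))$.
The analytic form $\iota_{(0,\omega(I_*))}\Omega^0$ thus has zero Taylor series at $(I_*,\tau)$,
and so it vanishes on all of $U\times\Tset^q$.
The vectors $\omega(I_*)$, $I_*\in D_\R$, span $\Rset^q$.
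Otherwise, being multiples of integer vectors,
they would all be orthogonal to some $r\in\Zset^q\setminus\{0\}$,
and $r\cdot\omega$ would vanish on a key set, contrary to (K2).
This proves the first claim.

Next set $I=I_*$ instead, so that $V=\epsilon(a,b)$.
Cancelling $\epsilon$ in $\iota_V\Omega^\epsilon=0$ and taking the constant term,
we find that $(M^{I_*}(\tau),b(0))$ lies in the kernel of $\Omega^0$ at $(I_*,\tau)$.
Subtracting $(0,b(0))$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fi}]
If the conclusion fails, then \eqref{eqn:Om} holds with $k=\ell$.
Let $I\in D$.
On the nonempty open subset of $\{I\}\times\Tset^q$ where $M^I\neq0$,
the kernel of $\Omega^0$ has dimension at least $q+1$ by Lemma~\ref{lem:ker}.
An $\ell$-form on $\Rset^{\ell+q}$ whose kernel has codimension less than $\ell$ is zero.
So $(*)$, applied to the coefficients of $\Omega^0$, gives $\Omega^0\equiv0$, a contradiction.
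\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}

Here we only need \eqref{eqn:per} with $m=1$.

\begin{lem}\label{lem:Z}
Assume (A3) and (A4).
If $Z^\epsilon=(A^\epsilon,B^\epsilon)$ is analytic in $(x,\epsilon)$
and commutes with $X_\epsilon$,
then $A^0\equiv0$ and $\D M^{I_*}(\theta)B^0(I_*,\theta)=0$ on $D_\R\times\Tset^q$.
\end{lem}

\begin{proof}
Let $I_*\in D_\R$ and $T=T^{I_*}$.
The flow preserves $Z^\epsilon$,
that is, $\D\phi_\epsilon^T\,Z^\epsilon=Z^\epsilon\circ\phi_\epsilon^T$.
By \eqref{eqn:per}, the two components of this identity are
\begin{align}
\epsilon\,\D a_1\,Z^\epsilon&=A^\epsilon\circ\phi_\epsilon^T-A^\epsilon,\label{eqn:A}\\
T\,\D\omega\,A^\epsilon+\epsilon\,\D b_1\,Z^\epsilon&=B^\epsilon\circ\phi_\epsilon^T-B^\epsilon.
\label{eqn:B}
\end{align}
The map $\phi_0^T$ fixes every point of $\{I_*\}\times\Tset^q$,
so \eqref{eqn:B} gives $\D\omega\,A^0=0$ there.
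By $(*)$ this holds on $U\times\Tset^q$.
By (A4), $A^0$ vanishes on a nonempty open set, and hence identically.

Now $A^\epsilon/\epsilon$ is analytic.
Divide \eqref{eqn:A} by $\epsilon$ and set $(I,\epsilon)=(I_*,0)$.
The right-hand side vanishes,
and the left-hand side becomes $\D M^{I_*}(\theta)B^0(I_*,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Part~(i) follows from Theorem~\ref{thm:fi}.
For part~(ii), let $Z_1^\epsilon,\ldots,Z_q^\epsilon$ be analytic in $(x,\epsilon)$
and commute with $X_\epsilon$.
By Lemma~\ref{lem:Z}, $Z_j^0=(0,B_j^0)$,
and for each $I\in D$ the determinant $\det(B_1^0,\ldots,B_q^0)$ vanishes
on the nonempty open subset of $\{I\}\times\Tset^q$ where $\D M^I\ne0$.
By $(*)$ it vanishes identically, so $Z_1^0,\ldots,Z_q^0$ are everywhere dependent.
Finally, $(q',n-q')$-integrability contradicts (i) if $q'\le q$ and (ii) if $q'>q$.
\end{proof}

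\section{Consequences for the System \eqref{eqn:aa}}\label{sec:aa}

Lemma~\ref{lem:ker} holds for any number of first integrals, so it also gives a count.
Write $h(I,\theta;0)=\sum_{r\in\Zset^q}\hat h_r(I)e^{ir\cdot\theta}$.
For $I\in D_\R$ we have
\begin{equation}\label{eqn:Fourier}
M^I(\tau)=T^I\sum_{r\cdot\omega(I)=0}\hat h_r(I)e^{ir\cdot\tau}.
\end{equation}

\begin{thm}\label{thm:count}
Assume (A3) and (K2).
Suppose that, for all $I$ in a key set $D\subset D_\R$,
the vectors $\hat h_r(I)$ with $r\cdot\omega(I)=0$
span a subspace of $\Cset^\ell$ of dimension at least $\nu$.
Then \eqref{eqn:aa} has at most $\ell-\nu$ first integrals
that are analytic in $(I,\theta,\epsilon)$ and functionally independent for $\epsilon\neq0$.
\end{thm}

\begin{proof}
Suppose there are $k$ of them, and define $\Omega^0$ by \eqref{eqn:Om}.
This form is closed and satisfies $\iota_{\partial/\partial\theta_j}\Omega^0=0$ for all $j$,
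so by Cartan's formula its coefficients do not depend on $\theta$.
Choose $I\in D$ at which they do not all vanish.
By Lemma~\ref{lem:ker}, the kernel there contains $\{0\}\times\Rset^q$
and $(M^I(\tau),0)$ for \emph{every} $\tau$.
By \eqref{eqn:Fourier}, the vectors $M^I(\tau)$ span a space of dimension at least $\nu$.
The kernel thus has codimension at most $\ell-\nu$, which forces $k\le\ell-\nu$.
\end{proof}

This recovers the bound of Gidea and Motonaga \cite{GM} on first integrals
in the case where the key set consists of tori filled with periodic orbits.
Their theorem also covers other tori, to which Lemma~\ref{lem:V} does not apply.

\section{Examples}\label{sec:ex}

The following examples justify Remark~\ref{rmk:read}.
In both we take $\ell=2$, $q=3$, $U=\Rset^2$, $F=I$ and $\omega(I)=(I_1,I_2,1)$,
and we let $D=D_\R$ be the set of points with positive rational coordinates.
Then (A1)--(A4) and (K2) hold.
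The perturbations are built from the analytic function
\[
f(\alpha,\beta)=\sum_{j,k\ge1}e^{-j-k}\cos(j\alpha-k\beta).
\]
In both cases \eqref{eqn:Fourier} shows that the second component of $M^I$
is nonconstant for every $I\in D$, so that Theorems~\ref{thm:fi} and \ref{thm:int} apply.

\subsection{Integrability on a smaller neighborhood}\label{sec:ex1}
Consider
\[
\dot I_1=0,\quad\dot I_2=\epsilon f(\theta_1,\theta_3),\quad\dot\theta=\omega(I).
\]
For $I_1<0$ the functions
\[
K=I_2-\epsilon\sum_{j,k\ge1}e^{-j-k}\frac{\sin(j\theta_1-k\theta_3)}{jI_1-k},\qquad
\psi=\theta_2+\epsilon\sum_{j,k\ge1}e^{-j-k}\frac{\cos(j\theta_1-k\theta_3)}{(jI_1-k)^2}
\]
are analytic, since $|jI_1-k|\ge1$ for complex $I_1$ with negative real part.
They satisfy $\dot K=0$ and $\dot\psi=K$.
In the coordinates $(I_1,K,\theta_1,\psi,\theta_3)$ the system is the unperturbed one.
It is therefore $(3,2)$-integrable near the level set $I=(-1,0)$,
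with analytic dependence on $\epsilon$,
although it is not so on $U\times\Tset^3$.

\subsection{Vector fields that become dependent}\label{sec:ex2}
Consider
\[
\dot I_1=\epsilon,\quad\dot I_2=\epsilon f(\theta_2,\theta_3),\quad\dot\theta=\omega(I).
\]
The $q=3$ vector fields
\[
X_\epsilon,\qquad\frac{\partial}{\partial\theta_1},\qquad
\epsilon\frac{\partial}{\partial I_1}+I_1\frac{\partial}{\partial\theta_1}
\]
commute pairwise and are linearly independent for every $\epsilon\neq0$.
Independence at $\epsilon=0$ therefore cannot be omitted from Theorem~\ref{thm:int}(ii).

\end{document}
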